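\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{rvconjecture}{RV Conjecture}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OL}{{\mathcal{O}_L}}
\newcommand{\OLU}{{\mathcal{O}_L^*}}
\newcommand{\OKU}{{\mathcal{O}_K^*}}
\newcommand{\AL}{{\mathcal{A}_L}}
\newcommand{\AK}{{\mathcal{A}_K}}
\newcommand{\LOG}{\mathrm{LOG}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\rank}{\mathrm{rank}_\Z}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The Rodriguez Villegas conjecture in high rank]
{An elementary proof of a high-rank case of the Rodriguez Villegas conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be an extension of number fields and let $E$ be a group of units of $L$ containing the relative units. Chinburg, Friedman and Sundstrom showed, by a saddle-point analysis in several variables, that the logarithmic lattice of $E$ has co-volume at least $1.1^{\rank(E)}$ once $[L:K]\ge N_0\cdot2.01^{[K:\Q]}$. We give a short, self-contained proof using only a packing argument and Jensen's inequality. It needs just $[L:K]\ge1500$, and it applies to every group of units whose co-rank is small compared with $[L:\Q]$.
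\end{abstract}

\maketitle

\section{Introduction}

In 2002 Rodriguez Villegas, sharpening a conjecture of Bertrand \cite{Be}, proposed a lower bound for exterior products of units. It has Lehmer's problem on heights \cite{Le} at one extreme and Zimmert's theorem on regulators \cite{Zi} at the other. We recall it in the form given in \cite{CFS}.

\begin{rvconjecture}
For suitable absolute constants $c_0>0$ and $c_1>1$, every number field $L$ satisfies
\[
\|\omega\|_1\ge c_0c_1^j\qquad\qquad\Big(j\ge1,\ \ 0\ne\omega\in{\bigwedge}^j\LOG(\OLU)\Big).
\]
\end{rvconjecture}

\noindent The notation is as follows. We write $\AL$ for the set of archimedean places of $L$, and put $e_v:=1$ or $2$ according as $v\in\AL$ is real or complex. With $|\ |_v$ extending the ordinary absolute value of $\Q$,
\[
\LOG(\varepsilon):=\big(e_v\log|\varepsilon|_v\big)_{v}\in\R^\AL\qquad\qquad(\varepsilon\in\OLU).
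\]
The standard basis $\{\delta^v\}$ of $\R^\AL$ induces a basis of $\bigwedge^j\R^\AL$, indexed by the $j$-element subsets of $\AL$, and the norms $\|\omega\|_1\ge\|\omega\|_2$ refer to the coordinates of $\omega$ in this basis. For a pure wedge
\begin{equation}\label{wedge}
\omega=\LOG(\varepsilon_1)\wedge\cdots\wedge\LOG(\varepsilon_j)\qquad(\varepsilon_1,\dots,\varepsilon_j\in\OLU\ \text{independent}),
\end{equation}
$\|\omega\|_2$ is the co-volume of the lattice with basis $\LOG(\varepsilon_1),\dots,\LOG(\varepsilon_j)$.

When $L$ is totally real, the conjecture for pure wedges follows from an inequality of Pohst \cite{Po} \cite{CF}. Amoroso and David \cite{AD} have made progress on it by combining lower bounds for heights with the geometry of numbers, and Kim and Song \cite{KS} have settled the case $j=2$ for real multi-quadratic fields.

The work closest to ours concerns the group $E(L/K)$ of relative units, that is, of units of $L$ whose norm to a subfield $K$ is a root of unity. In 1999 Friedman and Skoruppa \cite{FS} bounded its co-volume from below, for $[L:K]$ large, by means of a theta series. Sundstrom \cite{Su} carried their method over to $E(L/K_1)\cap E(L/K_2)$ with $K_1$ and $K_2$ real quadratic. Chinburg, Friedman and Sundstrom \cite{CFS} then treated every group $E$ with $E(L/K)\subset E\subset\OLU$. Their Main Theorem provides an absolute constant $N_0$ such that $\|\omega\|_2\ge1.1^j$ whenever the $\varepsilon_i$ in \eqref{wedge} lie in $E$, $j=\rank(E)$ and $[L:K]\ge N_0\cdot2.01^{[K:\Q]}$.

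Here we reprove that theorem, with a hypothesis no longer involving $[K:\Q]$.

\medskip
\noindent\textit{Let $K$ be a subfield of $L$ with $[L:K]\ge1500$, let $E$ be a group of rank $j$ with $E(L/K)\subset E\subset\OLU$, and let $\omega$ be the wedge \eqref{wedge} of $j$ independent elements of $E$. Then}
\begin{equation}\label{relative}
\|\omega\|_1\ge\|\omega\|_2\ge1.1^{[L:\Q]}\ge1.1^j.
\end{equation}

The subfield serves only to make $j$ large, for we shall deduce \eqref{relative} from the following bound, valid for all pure wedges.

\begin{maintheorem}
Let $L$ be a number field of degree $n$, let $\omega$ be as in \eqref{wedge}, and put $k:=|\AL|-j$. Then
\begin{equation}\label{general}
\|\omega\|_2\ \ge\ \frac{(\pi/2)^{n/4}}{4(n+2)^3\,(2\pi\e)^{k/2}}.
\end{equation}
In particular, $\|\omega\|_2\ge1.1^n$ if $n\ge1500k$.
\end{maintheorem}

The proofs in \cite{FS}, \cite{Su} and \cite{CFS} bound the co-volume from below by an infinite sum of integrals, indexed by the non-zero integers of $L$ modulo $E$. The integrands change sign, and the labor lies in showing that every integral is positive. In \cite{CFS} this takes a $k$-dimensional Mellin inversion, the construction of a saddle point, and uniform asymptotic estimates around it.

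We use a count instead, so that no question of sign arises. Distinct units are at distance at least $1$ in Minkowski space, suitably normalized, and so a ball cannot contain too many of them (\S\ref{Packing}). Averaging this count bounds the co-volume from below by a single integral of a positive function (\S\ref{Covolume}). Comparison with a Gaussian estimates that integral in terms of $j$ and $n$ alone (\S\ref{Gaussian}). The constants are collected in \S\ref{ProofMain}. No earlier bound for heights or regulators is used.

The tools are all classical. Lemma \ref{packing} is a crude form of Rankin's bound for spherical caps \cite{Ra}. We prove it from Blichfeldt's inequality \cite{Bl} and the familiar lifting of a ball to a sphere (cf.\ \cite[Ch.\ 9]{CS}). The geometric approach to lower bounds for the regulator goes back to Remak \cite{Re}. The averaging in \S\ref{Covolume} is the unfolding that underlies the theta series of \cite{Sk} and \cite{FS}, and Lemma \ref{gauss} is an instance of Gibbs' variational inequality.

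\section{Separated points in a ball}\label{Packing}

Call a subset of a Euclidean space \emph{separated} if any two distinct points of it are at distance at least $1$.

\begin{lemma}\label{packing}
Let $u\ge1$, and let $P$ be a separated subset of an $n$-dimensional Euclidean space with $\|p\|^2\le u$ for all $p\in P$. Then
\[
|P|\le4(n+1)^2(2u)^{n/2}.
\]
\end{lemma}

\begin{proof}
Put $\rho:=\sqrt{n/(2n+2)}$. In any dimension, a closed ball of radius $\rho$ contains at most $n+1$ points of a separated set. Indeed, if $p_1,\dots,p_m$ are such points and the center is taken as origin, then
\[
m(m-1)\le\sum_{a,b}\|p_a-p_b\|^2=2m\sum_a\|p_a\|^2-2\Big\|\sum_ap_a\Big\|^2\le\frac{m^2n}{n+1},
\]
whence $m\le n+1$.

Identify the given space with $\R^n$, and let $S\subset\R^{n+1}$ be the sphere of radius $R:=\sqrt u$ about the origin. The lifting $p\mapsto\big(p,\sqrt{u-\|p\|^2}\,\big)$ does not decrease distances, so we may replace $P$ by a separated subset of $S$ of the same cardinality. With $h:=\sqrt{R^2-\rho^2}$, consider the caps
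\[
C(z):=\{w\in S\mid w\cdot z\ge Rh\}\qquad\qquad(z\in S).
\]
If $w\in C(z)$, then $\|w-(h/R)z\|^2\le R^2-2h^2+h^2=\rho^2$. Hence $C(z)$ contains at most $n+1$ points of $P$. As $p\in C(z)$ is equivalent to $z\in C(p)$, the caps $C(p)$ with $p\in P$ cover no point of $S$ more than $n+1$ times.

Now compare areas, writing $\kappa_n$ for the volume of the unit ball $B^n\subset\R^n$. Each cap projects orthogonally onto an $n$-dimensional ball of radius $\rho$, so its area is at least $\kappa_n\rho^n$. The area of $S$ is $(n+1)\kappa_{n+1}R^n$, and $\kappa_{n+1}\le2\kappa_n$ because $B^{n+1}\subset B^n\times[-1,1]$. Therefore
\[
|P|\le2(n+1)^2(R/\rho)^n=2(n+1)^2\big(1+\tfrac1n\big)^{n/2}(2u)^{n/2},
\]
and $(1+\frac1n)^{n/2}<\sqrt\e<2$.
\end{proof}

\section{An inequality for the co-volume}\label{Covolume}

In this section we apply Lemma \ref{packing} to units. Fix $\varepsilon_1,\dots,\varepsilon_j$ and $\omega$ as in \eqref{wedge}. Let $n:=[L:\Q]=\sum_ve_v$, and let $r_1$ be the number of real places of $L$. It is convenient to replace $\LOG$ by
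\[
\ell(\varepsilon):=\big(2\log|\varepsilon|_v\big)_v\in\R^\AL .
\]
Let $\Lambda$ be the lattice with basis $\ell(\varepsilon_1),\dots,\ell(\varepsilon_j)$, and let $V$ be its real span. We give $V$ the Euclidean structure induced from $\R^\AL$ and the corresponding $j$-dimensional Lebesgue measure $dx$. Let $\mu$ be the co-volume of $\Lambda$ in $V$.

Passing from $\LOG$ to $\ell$ doubles the coordinates at the real places and leaves the others unchanged. It thus multiplies each coordinate of $\omega$ by a factor between $1$ and $2^{r_1}$, so that
\begin{equation}\label{compare}
\mu=\|\ell(\varepsilon_1)\wedge\cdots\wedge\ell(\varepsilon_j)\|_2\le2^{r_1}\|\omega\|_2 .
\end{equation}
Since units have norm $\pm1$, every $x\in V$ satisfies $\sum_ve_vx_v=0$. By the inequality of the arithmetic and geometric means,
\begin{equation}\label{f}
f(x):=\frac1n\sum_{v\in\AL}e_v\,\e^{x_v}\ \ge\ 1\qquad\qquad(x\in V).
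\end{equation}

\begin{lemma}\label{upper}
For $s:=\frac n2+1$ we have
\[
\int_Vf(x)^{-s}\,dx\le2(n+2)^3\,2^{n/2}\mu .
\]
\end{lemma}

\begin{proof}
Let $L_v=\R$ or $\C$ be the completion of $L$ at $v$, and give the $n$-dimensional real space $\prod_{v\in\AL}L_v$ the Euclidean norm $\|z\|^2:=\frac1n\sum_ve_v|z_v|_v^2$. For $x\in V$, embed $\OL$ additively in this space by $\iota_x(a):=(\e^{x_v/2}a)_v$. If $0\ne a\in\OL$, the inequality of the means gives
\[
\|\iota_x(a)\|^2\ge\prod_{v\in\AL}\big(\e^{x_v}|a|_v^2\big)^{e_v/n}=|\Norm_{L/\Q}(a)|^{2/n}\ge1 .
\]
Applied to differences, this shows that $\iota_x(\OL)$ is separated. For a unit $\varepsilon$ we have $\|\iota_x(\varepsilon)\|^2=f\big(x+\ell(\varepsilon)\big)$, and distinct points of $\Lambda$ come from distinct units. So Lemma \ref{packing} yields
\[
\big|\{\lambda\in\Lambda\mid f(x+\lambda)\le u\}\big|\le4(n+1)^2(2u)^{n/2}\qquad(x\in V,\ u\ge1).
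\]
Integrate over $x$ in a fundamental domain for $\Lambda$. Its translates tile $V$, so
\[
\vol\{x\in V\mid f(x)\le u\}\le4(n+1)^2(2u)^{n/2}\mu\qquad(u\ge1).
\]
Finally, $f(x)^{-s}=s\int_{f(x)}^\infty u^{-s-1}\,du$. Using \eqref{f} and interchanging the integrals of a positive function, we get
\begin{align*}
\int_Vf(x)^{-s}\,dx&=s\int_1^\infty\vol\{x\in V\mid f(x)\le u\}\,u^{-s-1}\,du\\
&\le4s(n+1)^2\,2^{n/2}\mu\int_1^\infty\frac{du}{u^2}\ \le\ 2(n+2)^3\,2^{n/2}\mu.\qedhere
\end{align*}
\end{proof}

\section{Comparison with a Gaussian}\label{Gaussian}

We now bound the same integral from below. The position of $V$ inside $\R^\AL$ plays no role.

\begin{lemma}\label{gauss}
For any $s>0$ we have
\[
\int_Vf(x)^{-s}\,dx\ge(2\pi\e)^{j/2}\,\e^{-s/2}.
\]
\end{lemma}

\begin{proof}
Let $g(x):=(2\pi)^{-j/2}\e^{-\|x\|_2^2/2}$ be the standard Gaussian probability density on $V$. Since $\int_V\|x\|_2^2\,g(x)\,dx=j$,
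\[
-\int_Vg\log g=\frac j2\log(2\pi\e).
\]
For $x\in V$ we have $x_v=x\cdot b_v$, where $b_v$ is the orthogonal projection of the unit vector $\delta^v$ onto $V$. Completing the square,
\[
\int_V\e^{x_v}g(x)\,dx=\e^{\|b_v\|_2^2/2}\le\e^{1/2}\qquad\qquad(v\in\AL).
\]
As $f$ is a weighted average of the functions $\e^{x_v}$, it follows that $\int_Vgf\le\e^{1/2}$. Jensen's inequality for the probability measure $g\,dx$ then gives $0\le\int_Vg\log f\le\frac12$. A second application of Jensen's inequality gives
\[
\log\int_Vf^{-s}=\log\int_Vg\,\frac{f^{-s}}{g}\ \ge\ \int_Vg\log\frac{f^{-s}}{g}\ \ge\ \frac j2\log(2\pi\e)-\frac s2.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{ProofMain}

Take $s=\frac n2+1$ in Lemma \ref{gauss} and compare with Lemma \ref{upper}. Since $\sqrt\e<2$,
\[
\mu\ge\frac{(2\pi\e)^{j/2}}{4(n+2)^3(4\e)^{n/4}}.
\]
Now $j=|\AL|-k=\frac12(n+r_1)-k$, so \eqref{compare} gives
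\[
\|\omega\|_2\ge2^{-r_1}\mu\ge\frac{(\pi/2)^{n/4}\,(\pi\e/8)^{r_1/4}}{4(n+2)^3\,(2\pi\e)^{k/2}}.
\]
As $\pi\e>8$, this proves \eqref{general}.

Suppose next that $n\ge1500k$. Then $n\ge1500$, because $j\le\rank(\OLU)=|\AL|-1$ forces $k\ge1$. We have
\[
\tfrac14\log(\pi/2)>0.1128,\qquad\tfrac12\log(2\pi\e)<1.42,\qquad\tfrac1n\log\!\big(4(n+2)^3\big)<0.0156,
\]
where the last expression decreases with $n$ and so need only be evaluated at $n=1500$. Hence, by \eqref{general},
\[
\frac1n\log\|\omega\|_2>0.1128-\frac{1.42}{1500}-0.0156>0.096>\log(1.1).
\]
This proves the Main Theorem.\qed

\medskip
To deduce \eqref{relative}, observe that $E(L/K)$ is the kernel of the norm map from $\OLU$ to $\OKU$ modulo torsion. These two groups have ranks $|\AL|-1$ and $|\AK|-1$, so a group $E\supset E(L/K)$ has rank $j\ge|\AL|-|\AK|$. Thus
\[
k\le|\AK|\le[K:\Q]=\frac n{[L:K]}\le\frac n{1500},
\]
and the Main Theorem gives \eqref{relative}. In particular, the theorem of Chinburg, Friedman and Sundstrom holds with $N_0=1500$.\qed

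\medskip
We note that \eqref{general} covers a wider range of ranks if one accepts a smaller base than $1.1$. Since $0.1128-1.42/15>\log(1.01)$, there is an absolute constant $c_0>0$ such that $\|\omega\|_2\ge c_0\cdot1.01^n$ whenever $k\le n/15$. Hence the RV conjecture holds for all pure wedges with $j\ge|\AL|-[L:\Q]/15$.

\end{document}
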